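\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Threshold-free characterization of large price variations in financial markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crashes have been defined as outliers among the $\eps$-drawdowns, the falls of a
price in which rebounds up to a threshold $\eps$ are ignored. Which events qualify
depends on $\eps$ and on the curve fitted to the smaller drawdowns, and Johansen
\cite{J} left open how to choose $\eps$ objectively. We remove both choices. For
exchangeable returns with an arbitrary distribution we obtain the exact conditional
law of the $\eps$-drawdowns. It yields an explicit outlier criterion whose false
alarm probability is controlled at every sample size, for all thresholds together.
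For the number of new lows in a drawdown, picking the most favourable threshold
after seeing $n$ independent returns costs at most a factor
$(\frac12+o(1))\ln^2n$ in the $p$-value. We prove that no test can avoid a factor
of this order, even if the return distribution is known. With sampling in intrinsic
time, the error bounds hold under an arbitrary volatility clock.
\end{abstract}

\section{Introduction}

A risk manager needs to know whether a crash is an ordinary fall that happens to be
large or an event of another kind. Since crashes have no fixed duration, the
question is posed for drawdowns, the losses from a peak to the following trough. An
$\eps$-drawdown is not ended by small rebounds. We use the precise form given in
\cite{FS}: a fall is over once the log-price is more than $\eps$ above its running
minimum, and a rise is over once it is more than $\eps$ below its running maximum.
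The case $\eps=0$ gives the ``pure'' drawdowns.

Johansen and Sornette argued that the largest pure drawdowns are outliers
\cite{JS98,JS01}. Johansen \cite{J} extended the analysis to $\eps$-drawdowns of
three US indices. He found 19 events beyond a stretched exponential fit, related 16
of them to log-periodic bubbles, and proposed such outliers as the definition of a
crash. He also reported that the list changes with the threshold, and asked for an
objective way of choosing it.

Later work has improved the statistics at a given threshold. The threshold itself
is set to a conventional multiple of the volatility \cite{JS10,FS}. Formal outlier
tests exist for independent samples with exponential or Pareto tails \cite{PS,SW},
but Janczura and Weron \cite{JW} showed on Nasdaq drawdowns that the verdict depends
on the tail assumed. Reshuffling the returns \cite{JS01} needs no tail model, and a
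search over thresholds could be calibrated in the same way by simulation \cite{WY}.
This gives no formula, and it does not say how much power the search costs or
whether another test would lose less. Permutation scans \cite{ACTW} and drift burst
tests \cite{COR} treat the related problem of a shifted mean in a time window.

Here we solve the threshold problem without any tail model. Theorem~\ref{law} gives
the exact law of the $\eps$-drawdowns. Theorem~\ref{size} judges the size of each
drawdown at its own threshold, the largest rebound it contains, and controls the
false alarms over all thresholds. Theorem~\ref{free} allows $\eps$ to be chosen
freely after the fact when drawdowns are measured by their number of new lows.
Theorem~\ref{opt} shows that the resulting test attains the detection boundary
among all tests. It also shows that an uncorrected search over $\eps$ finds a
``significant'' outlier in a centred random walk with probability tending to one.

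Several ingredients are classical: ladder points \cite{F}, the conditional law of
run lengths \cite{M}, and second moment lower bounds \cite{IS}. For Brownian motion
the $\eps$-drawdowns are independent shifted exponentials \cite{NP}. The idea of
raising the threshold and merging neighbouring falls comes from the real space
renormalization of \cite{LMF}. What we add is a finite-sample version of this flow
for arbitrary returns, and the bounds along it. No market data are analysed.

\section{Statistics and identification of drawdown outliers}

Let $X_t=r_1+\dots+r_t$, $0\le t\le n$, be the log-price. The null hypothesis is
the one behind reshuffling: the returns are \emph{exchangeable}. Drift, skewness,
infinite moments and ties are allowed. We condition on the unordered returns and
label them, breaking ties at random, so that all $n!$ orders are equally likely.
We write $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$.

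This hypothesis also covers volatility clustering that acts through the clock.
Suppose that a continuously observed log-price equals $\xi(\theta_t)$, where $\xi$
is a non-constant L\'evy process and $\theta$ is continuous, non-decreasing and
unbounded, with $\theta_0=0$ \cite{CW}. The clock may depend on $\xi$ in any way.
In the spirit of \cite{JR}, record the price whenever it has moved by more than a
fixed amount since the last record. The recorded values are those that $\xi$ itself
would give, so their increments are i.i.d.\ by the strong Markov property.
Theorems~\ref{law}--\ref{free} then apply to the first $n$ increments.

\paragraph{Steps and rallies.}
Time $0$ is an \emph{$\eps$-cut}. After a cut, the next one is the first time at
which the price is either below its value at that cut or more than $\eps$ below its
maximum since that cut. The stretches between cuts are the \emph{$\eps$-pieces},
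and what follows the last cut is the \emph{remainder}. For any stretch, let
\[
\text{height}=\max-\text{start},\qquad \text{drop}=\max-\text{end},\qquad
\text{loss}=\text{start}-\text{end}.
\]
A piece is a \emph{rally} if its height exceeds $\eps$, and a \emph{step}
otherwise. A step reaches a new low after a rebound of at most $\eps$. A rally
starts at a trough, passes the next peak, and ends when the next fall has exceeded
$\eps$.

The $b$ rallies divide the $S$ steps into $N=b+1$ \emph{runs}, possibly empty, one
for each $\eps$-drawdown. We put $M=S+b$ and write $N_\eps,S_\eps,M_\eps$ when the
threshold matters. If run $j$ has $K_j$ steps with total loss $W_j$, the size of
drawdown $j$ is
\begin{equation}\label{D}
D_j=c_j+W_j ,
\end{equation}
where $c_j$ is the drop of the preceding rally. By convention the first drawdown
starts at time $0$, and $c_1=0$.

Let $\mathcal E$ be the finite set of absolute values of sums of subsets of the
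returns. It contains $0$ and all heights and drops, so only thresholds in
$\mathcal E$ need be considered.

\begin{lemma}\label{cuts}
If $\delta<\eps$, every $\eps$-cut is a $\delta$-cut. If $\delta$ and $\eps$ are
consecutive in $\mathcal E$, the other $\delta$-cuts are the ends of the
$\delta$-pieces with loss $\le0$ and drop exactly $\eps$. We call these pieces
\emph{open}.
\end{lemma}

\begin{proof}
Let $g$ be the last time before $t$ with $X_g\le X_t$, and set
$B_t=\max_{g<s\le t}X_s-X_t$. If there is no such $g$, set $B_t=\infty$. Let $t$ be
an $\eps$-cut. At a later time $s$ before the next cut we have $X_s\ge X_t$, so
$B_s\le\max_{[t,s]}X-X_s\le\eps$. At the next cut $t'$ there are two cases.

If $X_{t'}<X_t$, then $X_{t'}$ is below all prices in $[t,t')$, and
$B_{t'}\ge B_t+X_t-X_{t'}$. Otherwise the piece has drop greater than $\eps$. The
prices from its maximum up to time $t'-1$ are within $\eps$ of that maximum, hence
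above $X_{t'}$. Since $X_t\le X_{t'}$, the value $B_{t'}$ equals the drop.

By induction from $B_0=\infty$, the $\eps$-cuts are the times with $B_t>\eps$. This
proves the first claim. For consecutive $\delta<\eps$, every $\delta$-cut has
$B_t\ge\eps$, and the two cases applied to $\delta$ show when equality holds.
\end{proof}

\paragraph{Raising the threshold.}
A \emph{state} is a list of words, that is, strings of labelled returns, followed
by a remainder. Each word is marked as a rally or a step, and runs and sizes are
defined as above. We start from the $0$-pieces and pass from each
$\delta\in\mathcal E$ to the next value $\eps$ by two kinds of move. When several
words qualify for a move, we take the one containing the smallest label.
\begin{itemize}
\item \emph{Gluing.} While some word ends with an open piece, join it to the next
word and mark the result as a rally. If it is the last word, join it to the
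remainder.
\item \emph{Merging.} By Lemma~\ref{cuts} the words are now the $\eps$-pieces.
While some word marked as a rally has height at most $\eps$, mark it as a step.
This merges the two runs next to it.
\end{itemize}
An open piece is a $\delta$-rally, so the word selected for gluing is always marked
as a rally. The \emph{inventory} of a state is its unordered set of marked words,
together with the remainder. The \emph{history} is the sequence of inventories and
thresholds so far. It determines the next word to be selected.

\begin{lemma}\label{unif}
In every state, given the history, all $M!$ orders of the words are equally likely.
\end{lemma}

\begin{proof}
A $0$-piece is a possibly empty string of non-negative returns followed by one
negative return. The permutations of the returns with a given initial inventory
therefore correspond one to one to the orders of its words. A gluing reveals only
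the successor of the selected word, and the orders with a given successor
correspond one to one to the orders of the new words. A merging reveals nothing.
\end{proof}

\begin{theorem}\label{law}
Condition on the history up to any state, for instance up to a threshold $\eps$
chosen from the unordered returns. The order of the rallies is uniform and
independent of the sequence of runs. The vector $(K_1,\dots,K_N)$ is uniform on the
non-negative integer vectors with sum $S$. In particular, for $0\le k\le S$,
\begin{equation}\label{T}
T_{b,S}(k):=\PP(K_j\ge k)=\binom{M-k}{b}\Big/\binom Mb ,
\end{equation}
and $T_{b,S}(k)=0$ for $k>S$. If the steps have losses $\ell_1,\dots,\ell_S$, the
total loss $W$ of any $s$ given runs satisfies
\begin{equation}\label{W}
\EE e^{-yW}=\EE\prod_{i=1}^S\bigl(1-V+Ve^{-y\ell_i}\bigr),\qquad
V\sim\mathrm{Beta}(s,N-s),
\end{equation}
with $V=1$ if $s=N$.
\end{theorem}

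\begin{proof}
A uniform order amounts to three independent uniform choices: the places of the
rallies, their order, and the order of the steps. This gives the first two claims
and (\ref{T}). A uniform order is also obtained by giving the words independent
uniform positions in $[0,1]$. The rallies then cut $[0,1]$ into $N$ gaps, of which
any $s$ have total length $V\sim\mathrm{Beta}(s,N-s)$. Given $V$, each step falls
in these gaps independently with probability $V$.
\end{proof}

Eqs.\ (\ref{D}) and (\ref{W}) replace the stretched exponential, and they contain
no fitted parameter. The independence in Theorem~\ref{law} also gives a test for a
link between bubbles and crashes. Suppose some rallies are classified as bubbles
from the inventory alone, for example by a log-periodic fit to each rally, and some
runs are classified as outliers from the $W_j$. Given the sizes of the two classes
among the $b$ rally--run pairs, the number of coincidences is exactly
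hypergeometric.

\paragraph{Outliers in size.}
Gluing never changes the size of a drawdown. To see this, suppose the selected word
has drop $\eps$. If the next word is a step, its height is less than $\eps$, so its
loss is transferred from $W_j$ to $c_j$. If the next word is a rally, its height is
at least $\eps$, so the joined word inherits its drop and the drawdown between the
two disappears. The second case also shows, by induction, that a word ending with
an open piece does have drop $\eps$. Gluing to the remainder deletes the last
drawdown.

Hence every $\eps$-drawdown, for every $\eps$, is either pure or created by a
merging. In the second case the threshold at its creation is the height of its
largest rebound. We evaluate each drawdown once, at its creation. Let
$G_s(y)=\PP(W\ge y)$ for the law (\ref{W}). A pure drawdown of size $D$ receives
\begin{equation}\label{p0}
p=\frac1N\sum_cG_1(D-c),
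\end{equation}
computed in the initial state, where $c$ runs over $0$ and the drops of the
rallies. A drawdown of size $D$ created by marking a word of loss $\ell$ as a step
receives
\begin{equation}\label{p1}
p=\frac1{N-1}\sum_cG_2(D-\ell-c),
\end{equation}
computed in the state just before the move, where $c$ runs over $0$ and the drops
of the other rallies. With the same $N$, we call the drawdown an \emph{outlier at
level $\alpha$} if
\begin{equation}\label{crit}
N H_{N_0}\,p\le\alpha .
\end{equation}

\begin{theorem}\label{size}
For exchangeable returns and every $n$, the expected number of outliers at level
$\alpha$, over all thresholds together, is at most $\alpha$.
\end{theorem}

\begin{proof}
By Theorem~\ref{law}, (\ref{p0}) is the tail function of a pure drawdown picked at
random, evaluated at its size. The expected number of pure outliers is thus at most
$N_0\cdot\alpha/(N_0H_{N_0})$.

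At a merging, the predecessor of the selected word among the rallies is equally
likely to be the start of the path or any of the other $N-2$ rallies. It is
independent of the total loss of the two adjacent runs. So (\ref{p1}) is the
conditional tail function of the new size, and (\ref{crit}) has conditional
probability at most $\alpha/(NH_{N_0})$. A merging lowers $N$ by one and no move
raises it, so each $N\in\{2,\dots,N_0\}$ is used at most once. The total is at most
$(\alpha/H_{N_0})(1+\sum_{N=2}^{N_0}1/N)=\alpha$.
\end{proof}

\paragraph{Outliers in persistence.}
The number of new lows $K_j$ measures how persistent a fall is, and a single large
return cannot make it large. At a threshold fixed in advance,
\begin{equation}\label{P}
P_\eps=N\,T_{b,S}\bigl(\max_jK_j\bigr)
\end{equation}
satisfies $\PP(P_\eps\le a)\le a$ by Theorem~\ref{law} and the union bound. The
next result bounds the effect of minimizing (\ref{P}) over $\eps$.

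\begin{theorem}\label{free}
Let the returns be exchangeable and condition on the initial inventory. For
$0<a<1$ put $v=\ln(N_0/a)$ and $\psi=H_{M_0}-H_{S_0}$. Then
\begin{equation}\label{main}
\PP\bigl(P_\eps\le a\text{ for some $\eps\ge0$ with }N_\eps\ge v+2\bigr)
\le\frac a2\Bigl(v+3+\frac\psi2\Bigr)^2 .
\end{equation}
\end{theorem}

\begin{proof}
We follow the states as long as $b\ge v+1$, which implies $b\ge2$. Write
$u=\ln(N/a)\le v$. From (\ref{T}),
\begin{equation}\label{Tb}
T_{b,S}(k)\le(S/M)^k,\qquad T_{b,S}(k)\le(1-k/M)^b\qquad(0\le k\le S).
\end{equation}
Also, $T_{b,S}(k)$ increases with $S$ and decreases with $b$.

Extend $\Phi(k)=NT_{b,S}(k)$ linearly between the integers, and let $U$ be uniform
on $(0,1)$ and independent of the returns. Given the history, $\Phi(y)$ is the mean
number of runs with $K_j+U\ge y$. Let $x\in(0,S+1)$ solve $\Phi(x)=a$, and put
$\kappa=\min(\lceil x\rceil,S)$. Say that a state gives an \emph{alarm} if
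$\max_jK_j+U\ge x$. The event $P_\eps\le a$ implies an alarm, and the initial state
gives one with probability at most $a$.

The \emph{cost} of a move is the probability, given the history, of an alarm after
it but none before it. Primes refer to the new state. A run that has not grown can
cause such an alarm only if its new length $K$ satisfies $x'\le K+U<x$. Given the
new history, the mean number of runs in this range is
\begin{equation}\label{gap}
\bigl(a-\Phi'(x)\bigr)^+ .
\end{equation}
If the move lowers $N$, then $\Phi'\ge(1-1/N)\Phi$ and (\ref{gap}) is at most
$a/N$.

\emph{Cost of a gluing.} No run grows. With probability $b/M$ the successor is a
rally or the remainder, and $N$ decreases. With probability $S/M$ it is a step, and
$(b,S)$ becomes $(b,S-1)$. For $k\le S$,
\[
1-\frac{T_{b,S-1}(k)}{T_{b,S}(k)}=\frac{kb}{S(M-k)} .
\]
This increases with $k$, so in the second case (\ref{gap}) is at most
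$a\kappa b/(S(M-\kappa))$. The cost is therefore at most
\[
\frac bM\,a\Bigl(\frac\kappa{M-\kappa}+\frac1N\Bigr).
\]
If $\kappa\ge1$, then $\Phi(\kappa-1)>a$, and (\ref{Tb}) gives
$M/(M-\kappa+1)\le e^{u/b}$. As $M-\kappa\ge b$, it follows that
$\kappa/(M-\kappa)\le e^{(u+1)/b}-1$. Since $e^y-1\le y+y^2$ on $[0,1]$, the cost
is at most $a\gamma_b$ times the probability that $N$ decreases, where
\[
\gamma_b=\frac{u+2}b+\frac{(v+1)^2}{b^2}.
\]

\emph{Cost of a merging.} Now $N'=b$ and $S'=S+1$, and only the merged run grows.
By Lemma~\ref{unif} the new step is equally likely to occupy any of the $S'$ places
of a step, independently of the run lengths. So the merged run gives an alarm with
probability
\[
\frac1{S'}\,\EE\sum_jK_j\mathbf 1\{K_j+U\ge x'\}
=\frac a{S'}\,\EE[K_1\mid K_1+U\ge x']
\le a\Bigl(\frac{\kappa'}{S'}+\frac1b\Bigr).
\]
Here we used $\EE[K_1\mid K_1\ge k]=k+(S'-k)/N'$ for $k\le\kappa'$. From
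$\Phi'(\kappa'-1)>a$ and (\ref{Tb}) we get $(\kappa'-1)\ln(1+b'/S')\le u$. The
inequality $1/\ln(1+y)\le1/y+1/2$ then gives
\[
\frac{\kappa'}{S'}\le\frac u{b-1}+\frac{1+v/2}{S'} .
\]
Add $a/N$ for the other runs and use $u/(b-1)\le u/b+(v+1)^2/b^2$. The cost is at
most $a\gamma_b+a(1+v/2)/S'$.

\emph{Total cost.} Each value of $b$ is left at most once, so the terms with
$\gamma_b$ have expected sum at most $a\sum_{v+1\le b<N_0}\gamma_b$. Use
$\ln(b+1)\le\ln b+1/b$ and compare with an integral:
\[
\sum_{v+1\le b<N_0}\gamma_b
\le\int_1^{N_0}\frac{\ln(y/a)+2}y\,dy+\sum_{b\ge2}\frac1{b^2}+(v+2)
\le\frac{(v+2)^2}2+v+1 .
\]
For the terms with $1/S'$, consider $H_M-H_S\ge0$. A merging lowers it by exactly
$1/S'$. A gluing lowers $H_M$ by $1/M$, and with probability $S/M$ it lowers $H_S$
by $1/S$, so the mean change is at most zero. Hence the expected sum of $1/S'$ over
all mergings is at most $\psi$. The probability of an alarm is thus at most
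\[
a\Bigl[\frac{(v+2)^2}2+(v+2)\Bigl(1+\frac\psi2\Bigr)\Bigr],
\]
and completing the square gives (\ref{main}).
\end{proof}

For $0<\alpha<1$, let $a_\alpha$ make the right side of (\ref{main}) equal to
$\alpha$. The \emph{persistence test} rejects when the event in (\ref{main}) occurs
with $a=a_\alpha$. Since $N_0\le n$ and $\psi\le H_n$, we always have
$a_\alpha\ge c(\alpha)/\ln^2n$ for $n\ge2$, with $c(\alpha)>0$. For i.i.d.\ returns
taking both signs, $\psi$ and $N_0/n$ have finite positive limits, so
$a_\alpha\sim2\alpha/\ln^2n$. For scale, take $N_0=6469$, the count for the Dow
Jones index in \cite{J}, and $\psi\le1$. Then $a=2\cdot10^{-4}$ makes the bound
less than $0.05$.

\paragraph{The limit of detection.}
Let the returns now be i.i.d.\ with a fixed law taking both signs, and continue the
walk beyond time $n$. The $\eps$-pieces are i.i.d. A piece is a rally with
probability $q=q(\eps)\le q(0)<1$, the probability that the walk exceeds $\eps$
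before going below $0$. Put $\lambda=-\ln(1-q)$. A \emph{cycle} is a run with the
rally after it. Let $\mu=\mu(\eps)$ be its mean duration. By Wald's identity a
piece has mean duration $q\mu$. The first half of the sample holds about
$m=\lfloor n/(2\mu)\rfloor$ cycles.

The alternative $Q_{\eps,k}$ contains one prolonged drawdown: pick one of the first
$m$ runs at random and insert at its start a block of $k$ further independent
$\eps$-steps. Since the $K_j$ are independent and geometric, this is the same as
conditioning the chosen run on $K_j\ge k$. The likelihood ratio of the infinite
sequence is therefore $Z/z$, where
\[
Z=\#\{j\le m:K_j\ge k\},\qquad z=\EE Z=me^{-\lambda k}.
\]
Thus $z$ is the number of such drawdowns expected by chance. For $1/n\le a<1$, let
$\mathcal A_n(a)$ consist of the $Q_{\eps,k}$ for which $\eps\ge0$ is any threshold
with $m\ge\ln^3n$ and $k$ is the least integer with $z\le a$.

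\begin{theorem}\label{opt}
Fix $0<\alpha<1$ and let $n\to\infty$, with $a$ depending on $n$.
\begin{itemize}
\item[(i)] If $a\ln^2n\to0$, the power of the persistence test tends to $1$
uniformly on $\mathcal A_n(a)$.
\item[(ii)] Let the returns have no atoms, zero mean and finite variance. If
$a\ln^2n\to\infty$, the minimal power on $\mathcal A_n(a)$ of any test of level
$\alpha$ is at most $\alpha+o(1)$, even if the test uses the return distribution.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\Lambda=\ln n$. Constants $c,C$ depend only on the return law. On
$\mathcal A_n(a)$ we have $kq\le k\lambda\le C\Lambda$ and $z\ge ca$.

(i) We show for every $a$ that, uniformly on $\mathcal A_n(a)$,
\begin{equation}\label{pow}
Q_{\eps,k}\bigl(N_\eps\ge\Lambda^3,\ P_\eps\le3a\bigr)\to1 .
\end{equation}
This suffices, because $a_\alpha\ge c(\alpha)/\Lambda^2$.

The duration of a cycle is the sum of two independent times: the wait for a rise
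greater than $\eps$, and then for a fall greater than $\eps$. Each such time $\tau$
has $\PP(\tau>s+t)\le\PP(\tau>s)\PP(\tau>t)$. Summing over $s,t\ge0$ gives
$\EE\tau^2\le2(\EE\tau)^2$, so the duration of a cycle has variance at most
$\mu^2$. The block has mean duration at most $kq\mu/(1-q)=o(n)$. By the
inequalities of Chebyshev and Markov, the prolonged cycle ends before time $n$ with
probability tending to one, and $b=(2+o_P(1))m$.

The number of pieces in a cycle has mean $1/q$ and variance at most $1/q^2$.
Kolmogorov's maximal inequality over $3m$ cycles gives
$qM=b+O_P(\sqrt m)+O(\Lambda)$. Hence $b/M=q(1+O_P(m^{-1/2}))$. Since
$kq/\sqrt m\to0$, (\ref{Tb}) yields
\[
P_\eps\le N(1-b/M)^k=(2+o_P(1))\,z ,
\]
which proves (\ref{pow}).

(ii) We construct about $\Lambda^2$ alternatives whose likelihood ratios are almost
uncorrelated.

\emph{The thresholds.} The function $q$ is continuous, since the returns have no
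atoms. The first negative value of a centred walk with finite variance has finite
mean \cite[XVIII.5]{F}. Wald's identity at the exit from $[0,\eps]$ therefore gives
$\eps q(\eps)\le C$. The function $\mu$ is non-decreasing. By the central limit
theorem, a stretch of $C(1+\eps)^2$ returns rises by more than $\eps$ with
probability at least $1/3$, and likewise for a fall. Hence $\mu\le C(1+\eps)^2$.

For integers $0\le j\le\Lambda^2/4$ choose $\eps_j$ with
$\lambda_j=\lambda(0)e^{-j/\Lambda}$, and index all other quantities accordingly.
Then $\eps_j\le Cn^{1/4}$, $\mu_j\le C\sqrt n$ and $m_j\ge c\sqrt n$, so the
corresponding $Q_j$ belong to $\mathcal A_n(a)$. Call $j$ \emph{good} if
\[
\ln(\mu_j/\mu_i)\le8(j-i)/\Lambda\quad\text{for all }i<j .
\]
Working from the right, cover the other indices by disjoint intervals $(i,j]$ that
violate this inequality. The total increase of $\ln\mu_j$ is at most $\Lambda$, so
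these intervals have total length at most $\Lambda^2/8$. At least $\Lambda^2/8$
indices are good.

\emph{The covariances.} Let $L_j=Z_j/z_j$. Since $Z_j$ is binomial,
$\operatorname{Var}L_j\le C/a$. Now let $j$ be good and $d=j-i>0$. We have
$\EE L_iL_j=\EE_{Q_j}Z_i/z_i$. By Lemma~\ref{cuts}, each $\eps_j$-piece is a string
of $\eps_i$-pieces. Consider an $\eps_i$-run counted by $Z_i$ under $Q_j$. If its
first $k_i$ steps and the $\eps_i$-rally before it lie outside the block, it is
also counted in the path without the block, because insertion cannot lower its
index. Such runs contribute at most $z_i$ to the mean. Every $\eps_j$-rally
contains an $\eps_i$-rally. Each of the other runs therefore follows an
$\eps_i$-rally inside the block or inside the $\eps_j$-rally just before it, unless
both the run and the block start at time $0$.

For one $\eps_j$-piece followed by the ordinary walk, let $Y$ be the number of
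$\eps_i$-rallies in it that are followed by $k_i$ consecutive $\eps_i$-steps. Put
$\rho=\mu_j/\mu_i$ and $w=e^{-\lambda_ik_i}$. By the law of large numbers an
$\eps_j$-piece contains on average $q_j\mu_j/\mu_i$ $\eps_i$-rallies, so the strong
Markov property gives $\EE Y=q_j\rho w$. If the piece is a rally and $k_i$
$\eps_i$-steps come right after it, then $Y\ge1$. Hence
$\EE[Y;\text{rally}]\ge q_jw$, and
\[
\EE[Y\mid\text{rally}]\le\rho w,\qquad
\EE[Y\mid\text{step}]\le\frac{q_j}{1-q_j}(\rho-1)w .
\]
The variable $Y$ depends on at most $k_i$ further $\eps_j$-pieces. Conditioning
some of these to be steps multiplies its mean by at most $e^{\lambda_jk_i}$. For
the same reason, a run starting with the block at time $0$ contributes at most
$we^{\lambda_jk_i}$, in place of the term for the preceding rally. Summing over the
$k_j$ steps of the block gives
\[
\EE_{Q_j}Z_i\le z_i+\rho we^{\lambda_jk_i}
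\Bigl[1+\frac{k_jq_j}{1-q_j}\Bigl(1-\frac1\rho\Bigr)\Bigr].
\]
The bracket is at most $1+C\Lambda\ln\rho\le1+Cd$. Moreover $\rho\le2m_i/m_j$, so
$\rho w\le2z_ie^{-\lambda_jk_j}/z_j$. Thus
\[
\EE L_iL_j-1\le\frac Ca(1+d)\,e^{-\lambda_j(k_j-k_i)} .
\]
By the choice of $k_i$ and $k_j$,
\[
\lambda_j(k_j-k_i)\ge(1-e^{-d/\Lambda})\ln\frac{m_j}a
-e^{-d/\Lambda}\ln\frac{m_i}{m_j}-\lambda(0)\ge\frac{\min(d,\Lambda)}6-C .
\]
The last inequality uses $\ln(m_j/a)\ge\Lambda/3$ and
$\ln(m_i/m_j)\le8d/\Lambda+\ln2$.

The sum of $(1+d)e^{-\min(d,\Lambda)/6}$ over $d\le\Lambda^2$ is bounded. The
average $\bar L$ of the $L_j$ over good $j$ therefore has variance at most
$C/(a\Lambda^2)$, which tends to zero. For a test $\phi$ of level $\alpha$, the
average power is $\EE\phi\bar L\le\alpha+\EE|\bar L-1|=\alpha+o(1)$.
\end{proof}

If $\eps$ were known, (\ref{pow}) shows that $a\to0$ would be enough for detection.
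When it is unknown, the boundary moves from $\lambda k=\ln m$ to
\begin{equation}
\lambda k=\ln m+2\ln\ln n ,
\end{equation}
and the persistence test attains it, including the coefficient of the second term.

The proof also shows that the mixture of the $Q_j$ tends to the null law in total
variation. By (\ref{pow}), a random walk as in (ii) then has, with probability
tending to one, a threshold with $N_\eps\ge\ln^3n$ and $P_\eps\le3a$ whenever
$a\ln^2n\to\infty$. So the order $\ln^2n$ in (\ref{main}) cannot be reduced, and an
uncorrected search will find an outlier at any fixed nominal level.

\section{Conclusion}

The definition of a crash as a drawdown outlier needs neither a fitted distribution
nor a chosen threshold. Each fall supplies its own threshold, and criterion
(\ref{crit}) produces a single list of outliers with a guaranteed false alarm rate.
For persistence, any threshold may be used after the fact at the explicit price
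(\ref{main}), and no method pays a price of smaller order.

The scope of these results is limited in three ways. First, an outlier is evidence
against exchangeability, and as Feigenbaum \cite{Fe} observed for reshuffling
tests, dependence alone does not establish a separate population. For daily closes
volatility clustering may be the cause, and sampling in intrinsic time excludes it
only so far as it acts through the clock. Second, optimality is proved for the
persistence test against prolonged drawdowns. It is not claimed for criterion
(\ref{crit}) or for the constant $\frac12$. Third, which of the 19 events of
\cite{J} pass the tests, and whether their link with log-periodic bubbles survives,
remain empirical questions.

\end{document}
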